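# Optimal Variance and Tail Bounds for Circulant Binary Embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circulant Binary Embedding (CBE) maps a vector in $\mathbb R^d$ to $k\le d$ bits by flipping signs at random, applying the first $k$ rows of a Gaussian circulant matrix, and taking signs. The normalized Hamming distance between two codes estimates the angle between the inputs. Yu, Bhaskara, Kumar, Gong and Chang analyzed this estimator for well-spread inputs and $k$ below about $\sqrt d$, and asked what happens for longer codes.

We answer this question for all inputs and all $k\le d$. The variance is at most three times that of a fully independent Gaussian projection, which proves a conjecture of Dirksen and Stollenwerk. We also determine the worst-case error up to a constant factor, as a function of $k$, the failure probability $\delta$ and the $\ell_\infty$ norm $\rho$ of the inputs. In particular, CBE attains the optimal error $O(\sqrt{\log(1/\delta)/k})$ for every code length and angle once $\rho\le\log^{-3/2}(1/\delta)$, and the exponent $3/2$ cannot be lowered. For relative error at a given angle, we find the tail exponent up to a constant factor.

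**Keywords:** circulant matrix, binary embedding, concentration of measure

## 1 Introduction

Let $x,y$ be unit vectors at angle $\theta$. A random hyperplane separates them with probability $p=\theta/\pi$. With $k$ independent hyperplanes, the separating fraction has variance $p(1-p)/k$, and it lies within $O(\sqrt{\log(1/\delta)/k})$ of $p$ with probability $1-\delta$ [Cha02]. Computing such a code takes time $O(kd)$.

CBE lowers the time to $O(d\log d)$ by using the cyclic shifts of one Gaussian vector. The resulting bits are dependent, and we want to know how much accuracy this costs.

Call a pair of unit vectors *$\rho$-spread* if both have $\ell_\infty$ norm at most $\rho$. Every pair is $1$-spread. Yu et al. [YBK+15] bound the variance of CBE by $p(1-p)/k+32\rho$. They bound its error by $4\log(k/\delta)/\sqrt k$ when $\rho\le\theta^2/(16k\log(k/\delta))$. Since $\rho\ge d^{-1/2}$, neither bound explains the decay they observed for $k>\sqrt d$, and they leave this range open.

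### 1.1 Our results

We analyze the same embedding, with no preprocessing, dithering or random choice of rows. Theorem 1 bounds the variance. Theorem 2 gives matching upper and lower bounds on the additive error, and Theorem 3 does the same for relative error at a given angle. Corollary 4 treats sets of $N$ points. Table 1 lists some special cases.

| Quantity | Source | Hypothesis | Bound |
|---|---|---|---|
| Variance | [YBK+15] | $\rho$-spread | $p(1-p)/k+32\rho$ |
| | [DS18] | random rows | $O(1/k+1/\sqrt d)$ |
| | Theorem 1 | none | $3p(1-p)/k$ |
| Error | [YBK+15] | $\rho\le\theta^2/(16k\log(k/\delta))$ | $4\log(k/\delta)/\sqrt k$ |
| | Theorem 2 | none | $O(L/\sqrt k)$ |
| | Theorem 2 | $\rho\le L^{-3/2}$ | $O(\sqrt{L/k})$ |

*Table 1: Guarantees for one pair, with $L=\log(1/\delta)$. Each new bound has the optimal order.*

## 2 Background and related work

For the linear circulant Johnson–Lindenstrauss transform, Vybíral [Vyb11] showed that $O(\epsilon^{-2}\log^2N)$ rows suffice. He conditions on the signs and bounds the norm of the resulting covariance matrix, and we start in the same way. Freksen and Larsen [FL20] proved a matching lower bound in high dimension. Our lower bounds borrow their ideas of conditioning on an atypical sign pattern and of using many translates of a bad input.

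**Binary embeddings.** Yi, Caramanis and Price [YCP15] showed that oblivious binary embeddings need $\Omega(\epsilon^{-2}\log N)$ bits. Oymak [Oym16] obtained $O(\epsilon^{-3}\log N)$ bits for a variant of CBE with random rows. His hypotheses include that the points and their normalized differences have $\ell_\infty$ norm $O(\epsilon/k)$. Kim, Kim and Choi [KKC18] obtained $O(\epsilon^{-2}\log N)$ bits for CBE under additional assumptions. Dirksen and Stollenwerk [DS18] proved the variance bound in Table 1 and conjectured that the term $1/\sqrt d$ can be removed.

Other work changes the map. Dirksen, Mendelson and Stollenwerk [DMS22] use two circulant matrices and random thresholds. Korakitis and Nakos [KN26] and Smola [Smo26] use constructions based on Hadamard transforms. These results do not apply to CBE itself.

**Tools.** Our variance proof uses Hermite expansions as in [BM83, Arc94]. Representing a Gaussian functional as a Brownian martingale goes back to [CIS76]. Controlling the $\ell_4$ norm of a randomly signed vector's transform by convex concentration appears in [AL09]. Tail bounds in terms of the covariance norm alone also follow from the inequality of [CDP15], but that norm is too coarse for our purposes.

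Besides Itô calculus, we use three standard inequalities. Here $\sigma$ is a uniform sign vector and $L\ge1$.

* *Convex distance* [Tal95]. If $\mathcal K$ is convex and $\Pr[\sigma\in\mathcal K]\ge1/2$, then $\operatorname{dist}(\sigma,\mathcal K)\le4\sqrt L$ with probability at least $1-2e^{-L}$.
* *Hanson–Wright* [RV13]. If $B$ has zero diagonal, then $|\sigma^TB\sigma|\le C(\|B\|_F\sqrt L+\|B\|L)$ with probability at least $1-2e^{-L}$.
* *Gaussian concentration* [CIS76]. Let $G$ be a centered Gaussian vector in a Hilbert space, with variance at most $b^2$ in every unit direction. Then $\|G\|\le(\mathbb E\|G\|^2)^{1/2}+b\sqrt{2L}$ with probability at least $1-e^{-L}$.

## 3 Circulant Binary Embedding

### 3.1 The Framework

Coordinates are indexed by $\mathbb Z_d$, and $1\le k\le d$. Let $r\sim\mathcal N(0,I_d)$, and let $D=\operatorname{diag}(\sigma)$ have uniform signs independent of $r$. The embedding and the estimator are
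$$\Phi(x)_i=\operatorname{sign}\sum_jr_{i-j}\sigma_jx_j\quad(0\le i<k),\qquad \hat p=\frac1{2k}\|\Phi(x)-\Phi(y)\|_1 .$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letters $c,C$ denote positive absolute constants that may change from line to line, and $0<\rho\le1$.

Replacing $y$ by $-y$ turns $(\hat p,p)$ into $(1-\hat p,1-p)$, and $\theta=0$ is trivial. So in the proofs we take $0<\theta\le\pi/2$. There are orthonormal $u,v$ with
$$x=\cos\tfrac\theta2\,u+\sin\tfrac\theta2\,v,\qquad y=\cos\tfrac\theta2\,u-\sin\tfrac\theta2\,v. \tag{1}$$
Put $w_j=(u_j,v_j)^T$, so that $\sum_jw_jw_j^T=I_2$. For a $\rho$-spread pair, (1) gives
$$\|u\|_\infty\le\sqrt2\rho,\qquad \|u\|_\infty,\|v\|_\infty\le\tau:=\min\{1,3\rho/\theta\},\qquad |w_j|^2\le\frac{4\rho^2}{\sin^2\theta}. \tag{2}$$

Let $Z_i=(U_i,V_i)^T=\sum_jr_{i-j}\sigma_jw_j$. Given $D$, each $Z_i$ is a standard Gaussian vector in $\mathbb R^2$. Set $t=\tan(\theta/2)$, so that $\theta/2\le t\le\min\{1,\theta\}$. Almost surely,
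$$k\hat p=\sum_{i<k}f(Z_i),\qquad f(z)=\mathbf 1\{|z_1|<t|z_2|\}.$$
In particular $\mathbb E[\hat p\mid D]=p$. We stack the $Z_i$ into $Z=Ar$, where $A\in\mathbb R^{2k\times d}$ depends on $D$ and has blocks $A_i\in\mathbb R^{2\times d}$.

### 3.2 The Spectrum

Write $\widehat z(\omega)=\sum_jz_je^{-2\pi\mathrm i\omega j/d}$, and let $\int$ denote the average over $\omega\in\mathbb Z_d$. Define
$$S=|\widehat{Du}|^2+|\widehat{Dv}|^2,\qquad \kappa=\int S^2,\qquad \Lambda=\|A\|^2\ge1 .$$
The function $S$ is even, and $\int S=2$.

For a set of frequencies $\Omega=-\Omega$, let $P_\Omega$ be the orthogonal projection onto the real vectors with Fourier support in $\Omega$. It commutes with shifts, so $A_iP_\Omega A_i^T$ does not depend on $i$. By Parseval's identity,
$$\|AP_\Omega\|^2\le\max_\Omega S,\qquad \operatorname{diag}(A_iP_\Omega A_i^T)=\Big(\int_\Omega|\widehat{Du}|^2,\ \int_\Omega|\widehat{Dv}|^2\Big). \tag{3}$$

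## 4 Randomized CBE – A Sharp Analysis

We state the three theorems first. All probabilities are over $r$ and $D$.

**Theorem 1.** *For every $\rho$-spread pair at angle $\theta\in(0,\pi)$ and every $k\le d$,*
$$\Big|\operatorname{Var}\hat p-\frac{p(1-p)}k\Big|\le\frac{p(1-p)}k\,\min\Big\{2,\ \frac{4k\rho^2}{\sin^2\theta}\Big\}.$$
*The same holds if the first $k$ rows are replaced by any $k$ distinct rows.*

**Remark.** The mean does not depend on the rows, so the bound also holds for randomly chosen rows. This proves the conjecture of [DS18].

The factor $3$ in $\operatorname{Var}\hat p\le3p(1-p)/k$ cannot be lowered below $2$. Take $k=d$ even and $u,v=(e_0\pm e_{d/2})/\sqrt2$. Then $f(Z_i)=f(Z_{i+d/2})$ and these $d/2$ values are independent, so the variance is $2p(1-p)/k$.

**Theorem 2.** *Let $L=\log(1/\delta)\ge1$, and define*
$$\Delta=\sqrt{\frac Lk}+\min\Big\{\frac L{\sqrt k},\ \frac{\rho L^{3/2}}{\sqrt k}\Big\}+\min\Big\{\frac{L^2}k,\ \frac{\rho L^2}{\sqrt k},\ \rho L\Big\}.$$

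*(a) For every $d\ge k$ and every $\rho$-spread pair, $\Pr[\,|\hat p-p|>C\Delta\,]\le\delta$.*

*(b) If $\delta\le c$, then in every dimension $d\ge\max\{k,C\rho^{-2}\}$ some $\rho$-spread pair satisfies*
$$\Pr[\,|\hat p-p|>c\min\{1,\Delta\}\,]\ge\delta.$$
*This pair is supported on an interval of length at most $k+C\rho^{-2}$.*

A $\rho$-spread pair exists only if $d\ge\rho^{-2}$, so the condition on $d$ is necessary up to the constant.

If $\rho\le L^{-3/2}$, then $\Delta\le3\sqrt{L/k}$ for every $k$. At $k=\lceil L^2\rceil$, the last term of $\Delta$ has order $\min\{1,\rho L\}$ while the first has order $L^{-1/2}$. Hence the exponent $3/2$ is optimal.

For small angles, relative error is more informative than additive error.

**Theorem 3.** *Let $0<\theta\le\pi/2$ and $0<\epsilon\le1$. Let $R$ be the minimum of*
$$R_1=\epsilon^2\theta k,\quad R_2=\rho^{-2}+\epsilon\sqrt{\theta k},\quad R_3=\epsilon\sqrt k+\Big(\frac{\epsilon^2\theta^2k}{\rho^2}\Big)^{1/3},\quad R_4=\sqrt{\epsilon k}+\frac{\sqrt\epsilon\,\theta}\rho .$$

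*(a) For every $d\ge k$ and every $\rho$-spread pair at angle $\theta$, $\Pr[\,|\hat p-p|>\epsilon p\,]\le Ce^{-cR}$.*

*(b) If $\epsilon$ is at most an absolute constant $\epsilon_0$, then for some $d\ge k$ and some $\rho$-spread pair at angle $\theta$, $\Pr[\,|\hat p-p|>\epsilon p\,]\ge ce^{-CR}$.*

The exponent $R_1$ is that of independent hyperplanes. The other three come from the circulant structure.

Say that $\Phi$ has *distortion at most $\epsilon$* on a set if $|\hat p-p|\le\epsilon$ for all its pairs.

**Corollary 4.** *Let $N\ge2$ and $0<\epsilon<1$.*

*(a) On any $N$ unit vectors, $\Phi$ has distortion at most $\epsilon$ with probability at least $1-1/N$, provided $C\epsilon^{-2}\log^2N\le k\le d$.*

*(b) If the vectors have $\ell_\infty$ norm at most $\log^{-3/2}N$, then $C\epsilon^{-2}\log N\le k\le d$ suffices.*

*(c) Suppose $N,d\ge C$ and $d^{-2/5}\le\epsilon\le c$. If $k\le c\epsilon^{-2}\log^2\min\{N,d\}$, then on some set of at most $N$ unit vectors the distortion exceeds $\epsilon$ with probability at least $3/4$.*

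Thus, in the range of (c), the worst-case bit complexity of CBE is $\Theta(\epsilon^{-2}\log^2N)$ whenever $N\le d^{O(1)}$.

*Proof.* For (a) and (b), use Theorem 2(a) with $\delta=N^{-3}$ and a union bound.

For (c), use Theorem 2(b) with $\rho=1$ and $\delta=\min\{N,d\}^{-1/10}$. Since $\Delta\ge L/\sqrt k$, the resulting pair has error above $\epsilon$ with probability at least $\delta$. Its codes involve at most $2k+C$ consecutive entries of $r$ and of $\sigma$. As $k\le d^{4/5}\log^2d$, there is room for $\lceil2/\delta\rceil\le N/2$ translates of the pair that involve disjoint entries. These fail independently, so all succeed with probability at most $e^{-2}$. ∎

### 4.1 Variance of the angle estimator

Because $f$ is even, the covariance of two terms $f(Z_i)$ is quadratic in the correlation between the rows. These squared correlations have a bounded sum.

Given $D$, the cross-covariance of $Z_i$ and $Z_{i+l}$ is
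$$G_l=\sum_j\sigma_j\sigma_{j+l}\,w_jw_{j+l}^T,\qquad\text{with }\|G_l\|\le1\text{ and }G_l^T=G_{-l}.$$
Identify the Hermite component of $f$ of degree $q$ isometrically with a symmetric tensor $f_q\in(\mathbb R^2)^{\otimes q}$. Then $f_1=0$ and $\sum_{q\ge2}|f_q|^2=p(1-p)$. Mehler's formula gives
$$\operatorname{Cov}(f(Z_i),f(Z_{i+l})\mid D)=\sum_{q\ge2}\langle f_q,G_l^{\otimes q}f_q\rangle .$$
Move one factor $G_l$ to the left of the inner product, keep one on the right, and bound the others by $1$. By the symmetry of $f_q$,
$$|\langle f_q,G_l^{\otimes q}f_q\rangle|\le|(G_l^T\otimes I)f_q|\,|(G_l\otimes I)f_q|\le\tfrac12\big\langle f_q,\big((G_lG_l^T+G_l^TG_l)\otimes I\big)f_q\big\rangle. \tag{4}$$

Fix a unit vector $e\in\mathbb R^2$, and put $b_l=\sum_j\langle e,w_j\rangle^2|w_{j+l}|^2$. If $2l\ne0$ in $\mathbb Z_d$, the products $\sigma_j\sigma_{j+l}$ are orthonormal, so $\mathbb E|G_l^Te|^2=b_l$. If $l=d/2$, there is the additional term
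$$\sum_j\langle e,w_j\rangle\langle e,w_{j+l}\rangle\langle w_j,w_{j+l}\rangle,$$
which is at most $b_0$ by Cauchy–Schwarz. Also $\sum_{l\in\mathbb Z_d}b_l=2$ and $b_l\le\max_j|w_j|^2$. Therefore any set $\mathcal L$ of $k-1$ nonzero shifts satisfies
$$\sum_{l\in\mathcal L}\mathbb E\,G_lG_l^T\preceq\min\{2,\ k\max_j|w_j|^2\}\,I_2 .$$
Applying this to $-\mathcal L$ gives the same bound for $G_l^TG_l$.

The conditional means do not depend on $D$, so each covariance is the average of the conditional ones. By (2) and (4), for every row $i$,
$$\sum_{i'\ne i}|\operatorname{Cov}(f(Z_i),f(Z_{i'}))|\le p(1-p)\min\{2,\ 4k\rho^2/\sin^2\theta\}.$$
Summing over $i$ and dividing by $k^2$ proves Theorem 1. ∎

### 4.2 The Upper Tail Bounds

The argument has two steps. First we control the spectrum $S$ over the choice of $D$. Then we fix $D$ and prove concentration over $r$.

Call a level $\lambda\ge1$ *admissible* if $\int_{S>\lambda}|\widehat{Du}|^2\le1/9$. For a small absolute constant $c_0$, put $\ell=1$ if $\rho^2L\le c_0$, and $\ell=L$ otherwise.

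**Lemma 5.** *Let $L\ge1$. With probability at least $1-Ce^{-L}$ over $D$, there is an admissible level $\lambda\le C\ell$, and*
$$\kappa\le C(1+\min\{L,\tau^2L^2\}),\qquad \Lambda\le C\big(1+\min\{1,k\tau^2\}(L+\log2k)\big).$$

**Lemma 6.** *Fix $D$, an admissible level $\lambda$, and $L\ge1$. With probability at least $1-Ce^{-L}$ over $r$,*
$$k|\hat p-p|\le C\Big(\sqrt{\lambda\theta kL}+\lambda L+\theta\sqrt{\kappa kL}+\theta\min\{\Lambda L,\sqrt{k\Lambda L}\}\Big).$$

The proofs are in Appendices A.1 and A.2. Lemma 6 is the main step. We reveal the frequencies of $r$ in decreasing order of $S$. While the peaks of $S$ are being revealed, the hidden frequencies act as noise that smooths $f$. By the time this smoothing runs out, the remaining spectrum is $O(\lambda)$.

**Proposition 7.** *Let $L\ge1$ and $a=L^2\min\{1/k,\rho^2/\theta^2\}$. For a $\rho$-spread pair at angle $\theta\le\pi/2$, with probability at least $1-Ce^{-L}$,*
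$$|\hat p-p|\le C\Big(\sqrt{\frac{\ell\theta L}k}+\frac{\ell L}k+\sqrt{\frac Lk}\min\{\theta\sqrt L,\rho L\}+\theta\min\{a,\sqrt a\}\Big). \tag{5}$$

*Proof.* We may assume $L\le k$. If $L\le\log2k$, then $L\log(2k)/k\le C\sqrt{L/k}$. So in all cases Lemma 5 gives $\Lambda L/k\le C(\sqrt{L/k}+a)$. Insert this and the bounds on $\lambda$ and $\kappa$ into Lemma 6, using that $z\mapsto\min\{z,\sqrt z\}$ is increasing and subadditive. The terms $\theta\sqrt{L/k}$ are absorbed by the first term of (5). ∎

*Proof of Theorem 2(a).* We may assume $\Delta\le1$. The definition of $\ell$ gives $\sqrt{\ell L/k}\le C\Delta$, which handles the first two terms of (5). The third is at most $C\Delta$ directly. For the fourth, use
$$\theta a\le2L^2/k,\qquad \theta a\le\rho L^2/\sqrt k,\qquad \theta\sqrt a\le\rho L.$$
The middle inequality bounds a minimum by a geometric mean. Finally, multiplying $L$ by a constant reduces the failure probability to $\delta$ and changes $\Delta$ by a constant factor. ∎

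*Proof of Theorem 3(a).* Take $L=cR$ with $c$ small. If $L<1$ there is nothing to prove.

Since $L\le cR_2$, either $\ell=1$ or $L^2\le4c^2\epsilon^2\theta k$. Together with $L\le cR_1$, this gives $\ell L\le c\epsilon^2\theta k$. So the first two terms in (5) sum to at most $2\sqrt c\,\epsilon\theta$.

Since $L\le cR_3$, either $L\le2c\epsilon\sqrt k$ or $L^3\le8c^3\epsilon^2\theta^2k/\rho^2$. So the third term is at most $2c\epsilon\theta$.

Since $L\le cR_4$, we have $a\le4c^2\epsilon$. For small $c$, the right side of (5) is therefore at most $\epsilon p$. ∎

### 4.3 The Matching Lower Bounds

We change the law of $(r,D)$ so that the mean of $\hat p$ moves. Fix $k,\rho,\theta$ and $\epsilon\le\epsilon_0$. Say that a cost $T$ is *attained* by a $\rho$-spread pair at angle $\theta$ if some density $\psi=\psi(r,D)\ge0$ satisfies
$$\mathbb E\psi=1,\qquad \mathbb E\psi^4\le e^{C(1+T)},\qquad \mathbb E[\psi\hat p]\ge(1+2\epsilon)p .$$
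In that case, Hölder's inequality and Theorem 1 give
$$2\epsilon p\le\mathbb E[\psi(\hat p-p)]\le\epsilon p+(\mathbb E\psi^4)^{1/4}\sqrt{3p/k}\ \Pr[\,|\hat p-p|>\epsilon p\,]^{1/4}.$$
Hence
$$\Pr[\,|\hat p-p|>\epsilon p\,]\ge(\epsilon^2pk/3)^2\,e^{-C(1+T)} . \tag{6}$$

Say that $T$ is attained *locally* if, for every $d\ge\max\{k,C\rho^{-2}\}$, it is attained by a pair supported on an interval of length at most $k+C\rho^{-2}$.

**Lemma 8.** *For $\epsilon_0$ small enough, the following hold.*

1. *$R_1$ is attained in some dimension $d\ge k$. So is $R_2$ if $\theta\le\pi/4$.*
2. *$R_4$ is attained locally. So is $R_3$ if $\theta^2/\rho^2\le k$.*
3. *$R_1$ is attained locally if $\theta=\pi/2$.*

The proof is in Appendix A.3. The excluded cases do not affect the order of $R$. If $\theta>\pi/4$, then $R_3\le CR_2$ by the AM–GM inequality. If $\theta^2/\rho^2>k$, then $R_1R_4^2\le7R_3^3$. Consequently $R$ is always attained in some dimension, and it is attained locally when $\theta=\pi/2$.

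*Proof of Theorem 3(b).* If $pk\le1/2$, then $\hat p=0$ with probability at least $1/2$, for any pair at angle $\theta$. Otherwise replace $\epsilon$ by $\max\{\epsilon,\epsilon_0/\sqrt{2pk}\}\le\epsilon_0$. This can only shrink the event, and if $\epsilon$ changes, then the new value of $R$ is at most $C$. Now $\epsilon^2pk\ge\epsilon_0^2/2$, and (6) applies with $T=R$. ∎

*Proof of Theorem 2(b).* Let $\eta=c\min\{1,\Delta\}$ with $c$ small. We choose $\theta$ as below and set $\epsilon=\eta/p$.

If the largest of the three terms of $\Delta$ is the first or the second, take $\theta=\pi/2$. Then $R_1\le CL$ or $R_3\le CL$, respectively, so $R\le CL$.

If it is the third, then $\eta\le3c\min\{1,L^2/k,\rho L^2/\sqrt k,\rho L\}$. Take $\theta=\min\{1,\rho\max\{\sqrt k,L\}\}$. Then $\epsilon\le3\pi c\le\epsilon_0$, $\epsilon k\le CL^2$ and $\epsilon\theta^2/\rho^2\le CL^2$. Thus $R_4\le CL$.

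In both cases a cost of at most $CL$ is attained locally. Also $\epsilon^2pk\ge\eta^2k\ge c^2$. So (6) gives $\Pr[|\hat p-p|>\eta]\ge e^{-C'L}$ for an absolute constant $C'\ge1$. Apply this with $L/C'$ in place of $L$. This is allowed when $\delta$ is small, and it changes $\Delta$ by a constant factor. ∎

## 5 Discussion

Three questions are not settled here. The best constant in the variance bound lies between $2$ and $3$. At a fixed small angle, Proposition 7 also bounds errors much larger than $\theta$, but we do not claim that it is sharp there. Finally, when $N$ is superpolynomial in $d$, the union bound in Corollary 4 need not be tight, and parts (a) and (c) no longer match.

## 6 Conclusion

At every code length, the circulant structure increases the variance of the angle estimator by at most a constant factor. Its effect on the tails is given, up to constants, by Theorems 2 and 3. A spread condition that involves neither the code length nor the angle is enough to match the additive error of independent hyperplanes.

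## Appendix A. Proofs of the Technical Lemmas

### A.1 Proof of Lemma 5

Write $\circ$ for the entrywise product, and let
$$\mathcal K=\Big\{z\in[-1,1]^d:\ \int|\widehat{z\circ u}|^4+\int|\widehat{z\circ v}|^4\le12\Big\}.$$
This set is convex. Since $\mathbb E|\widehat{Dh}(\omega)|^4\le3$ for every unit vector $h$, we have $\Pr[\sigma\in\mathcal K]\ge1/2$. So with probability at least $1-2e^{-L}$, we can write $\sigma=\sigma'+z$ with $\sigma'\in\mathcal K$, $|z|\le4\sqrt L$ and $\|z\|_\infty\le2$.

**The bound on $\kappa$.** For $h\in\{u,v\}$,
$$\|\widehat{z\circ h}\|_\infty\le\|z\circ h\|_1\le4\sqrt L,\qquad \int|\widehat{z\circ h}|^2=|z\circ h|^2\le\min\{4,\ 16\|h\|_\infty^2L\}.$$
Hence $\int|\widehat{z\circ h}|^4\le C\min\{L,\tau^2L^2\}$. The triangle inequality in $L^4$ gives the bound on $\kappa$.

**The admissible level.** Since $\int_{S>\lambda}S\le\kappa/\lambda$, the level $9\kappa\le CL$ is admissible. Moreover, $\{S>\lambda\}$ has measure at most $2/\lambda$. Hölder's inequality and (2) give
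$$\Big(\int_{S>\lambda}|\widehat{Du}|^2\Big)^{1/2}\le(24/\lambda)^{1/4}+4\sqrt2\,\rho\sqrt L .$$
This is at most $1/3$ if $\rho^2L\le c_0$ and $\lambda$ is a large constant.

**The bound on $\Lambda$.** For $h\in\{u,v\}$, let $a_h(m)=\sum_j\sigma_j\sigma_{j+m}h_jh_{j+m}$ and $\Sigma_h=(a_h(i-i'))_{i,i'<k}$. These are the covariance matrices of $U$ and $V$, so $\Lambda\le\|\Sigma_u\|+\|\Sigma_v\|$.

The matrix $\Sigma_h$ is a principal submatrix of a symmetric circulant matrix of order $2k-1$, whose eigenvalues are
$$1+\sum_{0<|m|<k}a_h(m)\cos\frac{2\pi lm}{2k-1},\qquad 0\le l<2k-1 .$$
Each eigenvalue has the form $1+\sigma^TB\sigma$. Here $B$ is symmetric with zero diagonal, has at most $2k$ nonzero entries per row, and satisfies $|B_{jj'}|\le2|h_jh_{j'}|$. With $\mu=\min\{1,k\tau^2\}$, it follows that
$$\|B\|_F^2\le8\mu,\qquad \|B\|\le\min\{2,4k\tau^2\}\le4\mu.$$
Apply Hanson–Wright with $L'=L+\log2k$, take a union bound over $l$ and $h$, and use $\sqrt{\mu L'}\le1+\mu L'$. ∎

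### A.2 Proof of Lemma 6

For a positive definite $2\times2$ matrix $\Gamma$, let $g_\Gamma(h)=\mathbb Ef(h+\xi)$ with $\xi\sim\mathcal N(0,\Gamma)$. This function is smooth and even.

**Lemma 9.** *Suppose $0\prec\Gamma\preceq I$ and $\Gamma_{11}\ge8/9$. Then $b=\Gamma_{12}/\Gamma_{11}$ satisfies $|b|\le1/2$, and*
$$g_\Gamma(h)\le Ct(1+|h|),\qquad |\nabla g_\Gamma(h)|^2\le Ct^2\big(|h|^2+\operatorname{tr}(I-\Gamma)\big).$$

*Proof.* Since $I-\Gamma\succeq0$, we have $\Gamma_{12}^2\le1/9$, so $|b|\le3/8$.

Write $\xi=(\xi_1,b\xi_1+\xi')$ with $\xi'$ independent of $\xi_1$, and put $Y=h_2-bh_1+\xi'$. Then $f(h+\xi)=1$ exactly when $h_1+\xi_1$ lies strictly between $-tY/(1+tb)$ and $tY/(1-tb)$. If $\varphi$ is the density of $\xi_1$, this gives
$$g_\Gamma(h)=\mathbb E\Psi(h_1,Y),\qquad \Psi(h_1,y)=\Big|\int_{-ty/(1+tb)}^{ty/(1-tb)}\varphi(z-h_1)\,dz\Big| .$$
Since $|\varphi|,|\varphi'|\le1$, the function $\Psi$ is at most $4t|y|$. It is $4t|y|$-Lipschitz in $h_1$ and $4t$-Lipschitz in $y$. So $g_\Gamma$ and $|\nabla g_\Gamma|$ are both at most $Ct(1+|h|)$. This proves the lemma unless $|h|\le1$ and $\operatorname{tr}(I-\Gamma)\le1/2$.

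In the remaining case $\Gamma\succeq I/2$. Differentiating the Gaussian density twice shows that, on the unit disc,
$$\|\nabla^2g_\Gamma\|\le C\int_{\mathbb R^2}f(z)e^{-|z|^2/8}\,dz\le Ct.$$
As $\nabla g_\Gamma(0)=0$, we get $|\nabla g_\Gamma(h)|\le Ct|h|$. ∎

**Revealing the frequencies.** Let $J\ge1$ be the least positive integer with $2^J\lambda\ge\Lambda$. Partition the frequencies into
$$\Omega_0=\{S\le\lambda\},\qquad \Omega_j=\{2^{j-1}\lambda<S\le2^j\lambda\}\ \ (1\le j<J),\qquad \Omega_J=\{S>2^{J-1}\lambda\}.$$
Write $P_j=P_{\Omega_j}$, and put $\lambda_j=\min\{2^j\lambda,\Lambda\}$ for $1\le j\le J$. By (3) and geometric summation,
$$\|AP_j\|^2\le\lambda_j,\qquad \sum_{j=1}^J\lambda_j\le3\Lambda,\qquad \sum_{j=1}^J\lambda_j\mathbf 1\{S>2^{j-1}\lambda\}\le4S. \tag{7}$$

For $s\in[J-j,J-j+1)$ with $1\le j\le J$, set $\Pi_s=\sqrt{1-1/\Lambda}\,P_j$ and $\lambda(s)=\lambda_j$. For $s\in[J,J+1]$, set $\Pi_s=P_0+\Lambda^{-1/2}(I-P_0)$. On this last interval, $\|A\Pi_s\|^2\le\lambda+1\le2\lambda$.

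Since $\int_0^{J+1}\Pi_s^2\,ds=I$, we may take $r=\int_0^{J+1}\Pi_s\,dW_s$, where $W$ is a standard Brownian motion in $\mathbb R^d$ with filtration $\mathcal F_s$. Define
$$X(s)=A\int_0^s\Pi\,dW,\qquad \Gamma_s=I-\operatorname{Cov}X_i(s).$$
The matrix $\Gamma_s$ does not depend on $i$, and it is positive definite for $s<J+1$. For $s\le J$, admissibility and (3) show that it satisfies the hypotheses of Lemma 9.

Let
$$M_i(s)=\mathbb E[f(Z_i)\mid\mathcal F_s]=g_{\Gamma_s}(X_i(s)),\qquad M=\sum_{i<k}M_i .$$
Then $M(0)=pk$, and $M(s)\to k\hat p$ almost surely as $s\uparrow J+1$. By Itô's formula, $dM_i=\langle\nabla g_{\Gamma_s}(X_i),dX_i\rangle$.

**Step 1: the interval $[0,J]$.** Put $Y=\int_0^J\lambda(s)|X(s)|^2ds$. Since $\mathbb E|X(s)|^2=k\operatorname{tr}(I-\Gamma_s)$, Lemma 9 and (7) bound the quadratic variation:
$$\langle M\rangle_J\le Ct^2(Y+\mathbb EY).$$
While $\Omega_j$ is being revealed, (3) gives $\mathbb E|X(s)|^2\le k\int_{S>2^{j-1}\lambda}S$. So $\mathbb EY\le4k\kappa$ by (7).

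The variable $\sqrt Y$ is the norm of the Gaussian vector $X$ in $L^2([0,J],\lambda(s)ds;\mathbb R^{2k})$. We have $\operatorname{Cov}X(s)\preceq\Lambda I$. By Minkowski's inequality, the standard deviation of $X$ in a unit direction $\phi$ is at most
$$\sqrt\Lambda\int_0^J\lambda(s)|\phi(s)|\,ds\le\sqrt3\,\Lambda .$$
By Gaussian concentration, with probability at least $1-e^{-L}$ we have $\langle M\rangle_J\le\nu:=Ct^2(k\kappa+\Lambda^2L)$.

For a continuous martingale,
$$\Pr[\,|M(J)-M(0)|>\sqrt{2\nu L},\ \langle M\rangle_J\le\nu\,]\le2e^{-L}.$$
Therefore $|M(J)-pk|\le Ct(\sqrt{\kappa kL}+\Lambda L)$ with probability at least $1-3e^{-L}$.

If $\Lambda L>k$, we use a different estimate. Lemma 9 gives $0\le M(J)\le Ct(k+\sqrt k\,|X(J)|)$, and $|X(J)|\le\sqrt{2k}+\sqrt{2\Lambda L}$ with probability at least $1-e^{-L}$. So in either case, with probability at least $1-3e^{-L}$,
$$|M(J)-pk|\le\mathcal E:=C\theta\Big(\sqrt{\kappa kL}+\min\{\Lambda L,\sqrt{k\Lambda L}\}\Big). \tag{8}$$

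**Step 2: the interval $[J,J+1)$.** Condition on $\mathcal F_J$, and count quadratic variations from time $J$. Each $X_i$ is now a planar Brownian motion with covariance $\Gamma=\Gamma_J$ per unit time. This matrix may be nearly singular, so we also track the two bits separately.

Let $n_\pm=(1,\pm t)^T$ and $M_i^\pm(s)=\Pr[\langle n_\pm,Z_i\rangle>0\mid\mathcal F_s]$. Let $\phi_i^\pm$ be the conditional density of $\langle n_\pm,Z_i\rangle$ at $0$, and write $m_i=\nabla g_{\Gamma_s}(X_i)$. Then
$$dM_i=\langle m_i,dX_i\rangle,\qquad dM_i^\pm=\phi_i^\pm\langle n_\pm,dX_i\rangle .$$
Changing $z_2$ can change $f(z)$ only if one of $\langle n_\pm,z\rangle$ changes sign. Hence
$$|m_{i,2}|\le t(\phi_i^++\phi_i^-).$$
Also $m^T\Gamma m\ge\frac89(m_1+bm_2)^2$ for all $m\in\mathbb R^2$, where $|b|\le1/2$. It follows that $|m|^2\le C(m^T\Gamma m+m_2^2)$ and $n_\pm^T\Gamma n_\pm\ge2/9$. Combining these bounds gives
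$$\sum_i\Big(|m_i|^2+t^2\sum_\pm(\phi_i^\pm)^2\Big)ds\le C\,d\mathcal V,\qquad \mathcal V:=\sum_i\Big(\langle M_i\rangle+t^2\sum_\pm\langle M_i^\pm\rangle\Big). \tag{9}$$

Now define
$$Q=\sum_i\Big(M_i(1-M_i)+t^2\sum_\pm M_i^\pm(1-M_i^\pm)\Big)\ge0 .$$
By Itô's formula, $K=Q+\mathcal V$ is a local martingale with
$$dK=\sum_i\Big((1-2M_i)\,dM_i+t^2\sum_\pm(1-2M_i^\pm)\,dM_i^\pm\Big).$$
Since $\|A\Pi_s\|^2\le2\lambda$ and $t\le1$, (9) shows that $\langle M\rangle$ and $\langle K\rangle$ are both at most $C_1\lambda\mathcal V$, for an absolute constant $C_1$.

Let $|\beta|\le1/(2C_1\lambda)$ and $\alpha=2C_1\lambda\beta^2\le|\beta|$. Then $\frac12\langle\beta M+\alpha K\rangle\le\alpha\mathcal V$. The exponential supermartingale of $\beta M+\alpha K$ therefore gives
$$\mathbb E\big[\exp\big(\beta(M(s)-M(J))+\alpha(Q(s)-Q(J))\big)\ \big|\ \mathcal F_J\big]\le1 .$$
Drop the nonnegative term $\alpha Q(s)$, let $s\uparrow J+1$, and use $Q(J)\le M(J)+t^2k$. This yields
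$$\mathbb E\big[e^{\beta(k\hat p-M(J))}\mid\mathcal F_J\big]\le\exp\big(2C_1\lambda\beta^2(M(J)+t^2k)\big).$$
By Chernoff's method, with probability at least $1-2e^{-L}$,
$$|k\hat p-M(J)|\le C\Big(\sqrt{\lambda L\,(M(J)+t^2k)}+\lambda L\Big).$$
On the event (8), we have $M(J)+t^2k\le C\theta k+\mathcal E$, and $\sqrt{\lambda L\mathcal E}\le\lambda L+\mathcal E$. Adding (8) completes the proof. ∎

### A.3 Proof of Lemma 8

In each construction $u$ and $v$ have disjoint supports, and $x,y$ are given by (1). The pair is $\rho$-spread as soon as $\|u\|_\infty\le\rho$ and $\sin(\theta/2)\|v\|_\infty\le\rho$.

**Part 1: independent or repeated bits.** Suppose $E_1,\dots,E_n$ are independent events of probability $p'\le1/2$. The density
$$\prod_{m=1}^n\Big(1+2\epsilon\,\frac{\mathbf 1_{E_m}-p'}{1-p'}\Big) \tag{10}$$
multiplies each probability by $1+2\epsilon$. Each factor has mean $1$, lies in $[0,2]$, and has variance at most $8\epsilon^2p'$. So the fourth moment of (10) is at most $e^{C\epsilon^2p'n}$.

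Let $d=qs$ with $q$ even and $s\ge\rho^{-2}$. Let $u$ and $v$ be the normalized indicators of the residue classes $0$ and $q/2$ modulo $q$.

For $R_1$, take $q=2k$ and $s=\lceil\rho^{-2}\rceil$. The $Z_i$ use disjoint entries of $r$, so the events $\{f(Z_i)=1\}$ are independent. Apply (10) to them.

For $R_2$, take $s=\lceil R_2\rceil$ and $q=2\lceil k/(2s)\rceil$. Condition on all $2s$ signs on the supports being $+1$, an event of probability $4^{-s}$. Then $Z_i=(\zeta_i,\zeta_{i+q/2})$, where $(\zeta_m)_{m\in\mathbb Z_q}$ are independent standard Gaussians. The $q/2$ events
$$E_m=\{|\zeta_m|<t|\zeta_{m+q/2}|\}\cup\{|\zeta_{m+q/2}|<t|\zeta_m|\}$$
are independent and have probability $2p\le1/2$. Apply (10) to them.

Each event $\{f(Z_i)=1\}$ lies in one $E_m$ and depends only on the same two Gaussians. So its probability becomes $(1+2\epsilon)p$. Including the conditioning, $\log\mathbb E\psi^4\le C(s+\epsilon^2pq)\le CR_2$.

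**Part 2: biased signs and shifted blocks.** We first show that, for an absolute constant $c_1\in(0,1]$,
$$g_I(h)\ge p\big(1+c_1\min\{h_2^2,1\}-h_1^2\big). \tag{11}$$
Let $\xi\sim\mathcal N(0,I_2)$. Since $f$ is even in its first argument,
$$g_I(h)=e^{-h_1^2/2}\,\mathbb E[f(\xi_1,\xi_2+h_2)\cosh(h_1\xi_1)]\ge e^{-h_1^2/2}g_I(0,h_2).$$
For $b\ge0$, the derivative of $\Pr[|\xi_2+h_2|>b]$ in $h_2$ is $\sqrt{2/\pi}\,e^{-(b^2+h_2^2)/2}\sinh(bh_2)$. It is nonnegative for $h_2\ge0$, and it is at least $ch_2$ when $b\in[1,2]$ and $h_2\in[0,1]$. Average over $b=|\xi_1|/t$, which lies in $[1,2]$ with probability at least $cp$. This gives $g_I(0,h_2)\ge p(1+c_1\min\{h_2^2,1\})$, and (11) follows.

Let $T$ be $R_3$ or $R_4$, and set
$$m=\lceil T+8/c_1\rceil,\qquad n=\max\{m,\lceil\theta^2/\rho^2\rceil\},\qquad \alpha^2=\frac{16\epsilon}{c_1m}.$$
Let $v$ be the normalized indicator of $\{0,\dots,n-1\}$, and let $u$ be that of the next $\lceil\rho^{-2}\rceil$ coordinates. For small $\epsilon_0$, the total length is at most $k/2+C\rho^{-2}$. For $T=R_3$ this uses $\theta^2/\rho^2\le k$. So the pair fits in every required dimension.

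The entries of $r$ that appear in $V_0,\dots,V_{k-1}$ form a cyclic interval, possibly all of $\mathbb Z_d$. Cut it into at most $2+k/n$ consecutive blocks, all of length $n$ except possibly a shorter last one. Change the law in two independent ways.

* Condition on $\sum_{j<n}\sigma_j\ge\sqrt{mn}$. As $1\le m\le n$, this event has probability at least $e^{-Cm}$, by the standard lower bound for binomial tails.
* For each block, choose $+\alpha$ or $-\alpha$ by an independent fair coin, and add it to every entry of $r$ in the block.

Given the signs and coins, $Z_i$ is a standard Gaussian vector shifted by some $(Y_1,Y_2)$. The signs on the support of $u$ are still uniform, so $\mathbb EY_1^2\le\alpha^2$.

The entries used by $V_i$ meet at most three blocks. With probability at least $1/4$ their coins agree, and then $Y_2^2\ge\alpha^2m=16\epsilon/c_1$. For $\epsilon_0\le c_1/16$, inequality (11) shows that the new mean of $f(Z_i)$ is at least
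$$p(1+4\epsilon-\alpha^2)\ge p(1+2\epsilon).$$

It remains to bound the cost. On a block of length $n'$, the density is $e^{-\beta/2}\cosh(\sqrt\beta\,\zeta)$, where $\beta=\alpha^2n'$ and $\zeta$ is the normalized block sum of $r$. Its fourth moment is
$$\tfrac18\big(e^{6\beta}+4+3e^{-2\beta}\big)\le e^{C\min\{\beta,\beta^2\}}.$$
Therefore
$$\log\mathbb E\psi^4\le Cm+C\min\Big\{\frac{\epsilon(n+k)}m,\ \frac{\epsilon^2n(n+k)}{m^2}\Big\}.$$

If $T=R_4$, then $\epsilon(k+\theta^2/\rho^2)\le m^2$, so the first entry of the minimum is at most $Cm$.

If $T=R_3$, the second entry is at most $Cm$. For $n=m$ this follows from $\epsilon^2k\le m^2$. For $n>m$, we have $n\le\min\{k,2\theta^2/\rho^2\}$, and it follows from $\epsilon^2\theta^2k/\rho^2\le m^3$.

In both cases $\log\mathbb E\psi^4\le C(1+T)$.

**Part 3: changing the spectrum of $r$.** Let $\theta=\pi/2$. Let $u,v$ be the normalized indicators of two adjacent intervals of length $n=\lceil\rho^{-2}\rceil+1$, and put $\Xi=|\widehat{Dv}|^2-|\widehat{Du}|^2$.

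At each frequency, the two terms of $\Xi$ are independent and have mean $1$. With $a_u$ as in Appendix A.1, Parseval's identity gives
$$\mathbb E\int\Xi^2=2\sum_{m\in\mathbb Z_d\setminus\{0\}}\mathbb E\,a_u(m)^2\ge2(1-1/n)\ge1 .$$
Khintchine's inequality gives $\mathbb E\int\Xi^4\le C$. By Hölder's inequality, $\mathbb E\int|\Xi|\ge c$. Since $\int\Xi=0$, also $\mathbb E\int\Xi_+\ge c$.

Given $D$, change the covariance of $r$ to $I+\gamma P_{\{\Xi\ge0\}}$, where $\gamma=C\epsilon\le1/10$. Then $U_i+V_i$ and $U_i-V_i$ have variances at most $4$ and covariance $-\gamma\int\Xi_+$. By the arcsine formula, their signs differ with probability at least
$$\frac12+\frac\gamma{4\pi}\int\Xi_+ .$$
Averaged over $D$, this is at least $(1+2\epsilon)p$ if the constant in $\gamma$ is large enough.

The new covariance of $Z$ lies between $AA^T$ and $(1+\gamma)AA^T$. Let $\psi$ be the likelihood ratio of $Z$ given $D$. After simultaneous diagonalization, it is a product of at most $2k$ independent likelihood ratios of $\mathcal N(0,1+\gamma')$ to $\mathcal N(0,1)$, with $0\le\gamma'\le\gamma$. Each has fourth moment
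$$(1+\gamma')^{-3/2}(1-3\gamma')^{-1/2}\le e^{C\gamma^2}.$$
Hence $\log\mathbb E\psi^4\le C\epsilon^2k\le CR_1$. ∎
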